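\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}
\usepackage[a4paper,hmargin=3cm,vmargin=3cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\CP}{\C\mathrm{P}}
\newcommand{\sphere}[1]{\mathbb{S}^{#1}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\conto}{\mathrm{Cont}_0}
\newcommand{\contk}{\mathrm{Cont}^{\Z_k}}
\newcommand{\hpsi}{\widehat{\psi}}
\newcommand{\uLeg}{\widetilde{\mathcal{L}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Elementary contact non-squeezing]{An elementary proof of contact non-squeezing in closed prequantizations}
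\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Arlove's non-squeezing theorems for lens spaces and for strongly orderable closed prequantizations. From a squeezing we write down a contractible loop of contactomorphisms which is positive at its fixed points. For lens spaces such a loop contradicts the Borsuk--Ulam theorem, and in the strongly orderable case it contradicts the definition. No Maslov index, spectral selector or capacity is used. The factor by which the target ball is required to extend drops from $\lambda>\sqrt3$ to $\sqrt2$.
\end{abstract}

\maketitle

\section{Introduction}

The contact counterpart of Gromov's non-squeezing theorem \cite{Gro} was found by Eliashberg, Kim and Polterovich \cite{EKP}. In $\R^{2n}\times\sphere{1}$, the preimage of a ball cannot be squeezed into the preimage of a smaller one when a period of the Reeb flow separates their capacities. Sandon \cite{San} reproved this with generating functions, and later developments are surveyed in \cite{Ulj}. Arlove \cite{Arl} established the same phenomenon for two classes of closed prequantizations. The purpose of this paper is to prove both of his theorems from first principles.

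Throughout, $p:M\to W$ is a closed connected prequantization of a symplectic manifold $(W,\omega)$ of dimension $2n\geq2$. Thus $M$ carries a contact form $\alpha$ with $\ud\alpha=p^*\omega$, whose Reeb flow $(r_t)$ is a free action of $\R/2\pi\Z$ with quotient map $p$. The group $\Z_k$ acts through $r_{2\pi/k}$, and $M_k:=M/\Z_k$ inherits a contact form and a projection $p_k:M_k\to W$. We write $\conto$ for the group of contactomorphisms that are contact isotopic to the identity. A set $U_1\subset M_k$ \emph{can be squeezed into} $U_2\subset M_k$ if $\phi(U_1)\subset U_2$ for some $\phi\in\conto(M_k)$.

Let $\B^{2n}(a)\subset\C^n$ be the open ball of radius $a$ about the origin, with the form $\omega_0=\sum\ud x_l\wedge\ud y_l$. We consider two symplectic embeddings
\[
\Psi_1:\B^{2n}(a_1)\hookrightarrow W,\qquad \Psi_2:\B^{2n}(\sqrt2\,a_2)\hookrightarrow W,
\]
positive integers $j,k$ such that
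\begin{equation}\label{eq:gap}
\pi a_1^2>T:=\frac{2\pi j}{k}\geq\pi a_2^2,
\end{equation}
and the domains $U_i:=p_k^{-1}\big(\Psi_i(\B^{2n}(a_i))\big)\subset M_k$ for $i=1,2$.

\subsection{Non-squeezing for lens spaces}
Take for $M$ the unit sphere $\sphere{2n+1}\subset\C^{n+1}$ with $\alpha=\sum(x_l\ud y_l-y_l\ud x_l)$. Then $r_t$ is multiplication by $e^{it}$, the base is $\CP^n$ with lines of area $2\pi$, and $M_k$ is the standard contact lens space $L_k^{2n+1}$.

\begin{thm}\label{thm:lens}
Let $M_k=L_k^{2n+1}$ with $k\geq2$. If \eqref{eq:gap} holds, then $U_1$ cannot be squeezed into $U_2$.
\end{thm}

\subsection{Non-squeezing for strongly orderable prequantizations}
The form $\beta:=\mathrm{pr}_2^*\alpha-e^\theta\mathrm{pr}_1^*\alpha$ is a contact form on $M\times M\times\R$, where $\theta$ is the last coordinate, and $\Delta:=\{(x,x,0)\mid x\in M\}$ is Legendrian. One calls $M$ \emph{strongly orderable} if no contractible loop of Legendrians based at $\Delta$ is positive. See \cite{CCD} and \cite[Examples 1.5]{Arl} for examples.

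\begin{thm}\label{thm:preq}
Let $M$ be strongly orderable and $a_1\leq\sqrt2$. If \eqref{eq:gap} holds, then $U_1$ cannot be squeezed into $U_2$.
\end{thm}

\begin{rem}
In Theorems 1.1 and 1.3 of \cite{Arl}, the embeddings are defined on $\B^{2n}(R_1)$ and $\B^{2n}(\lambda R_2)$, with $R_i\geq a_i$ and $\lambda>\sqrt3$. Those statements follow from ours by restriction, and they hold for every $\lambda\geq\sqrt2$. The possibility of lowering $\lambda$ was raised in \cite[Remark 1.2]{Arl}.
\end{rem}

\subsection{Discussion}
In \cite{Arl} each theorem is obtained by building a capacity from a spectral selector and estimating it on both sides. For lens spaces the selector is that of Allais, Arlove and Sandon \cite{AAS}. It rests on Givental's non-linear Maslov index \cite{Giv,GKPS}, hence on a uniqueness theorem for generating functions and on a cohomological index. The upper estimate also needs a triangle inequality, which comes from the behaviour of that index under equivariant joins. In the strongly orderable case the selector comes from \cite{AA}. More recently Cant, Kilgore and Zhang \cite{CKZ} constructed selectors on lens spaces by equivariant Floer theory.

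Our proof uses none of these results, because it defines no invariant. A squeezing yields a single contractible loop, given by formula \eqref{eq:loop}, and it is enough to rule out that loop. On the sphere, a contraction of the loop provides a family of generating functions which starts and ends at \emph{the same} quadratic form. There is then no choice to compare and no index to compute. Apart from textbook symplectic and contact geometry, the only result we quote is the Borsuk--Ulam theorem.

Several ingredients are borrowed. The two Hamiltonians in the loop, a slow radial one from \cite[Chapter 3]{HZ} and a displacing one, play the same roles in the two estimates of \cite{Arl}. The importance of Reeb periods for conjugation goes back to \cite{San}. A link between loops and squeezing appears in \cite{EKP} in the opposite direction: there, loops produce squeezings. Homogeneous generating functions are due to Givental \cite{Giv}. We use the broken trajectory construction of Chaperon \cite{Cha} and Th\'eret \cite{The}, in a cyclic form like that of Allais \cite{All}, and we verify the formulas we need. In Section \ref{sec:strong}, the order on Legendrians is the one studied in \cite{CN}, and the product of conjugates comes from \cite{EP}. The use of a flow fixing $\Delta$ is close to the proof of spectrality in \cite{AA}.

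\subsection*{Organization of the paper}
Section \ref{sec:loops} introduces weakly positive loops and reduces both theorems to three propositions. Section \ref{sec:construction} builds the loop. Sections \ref{sec:lens} and \ref{sec:strong}, which are independent of each other, exclude it in the two settings.

\section{Weakly positive loops}\label{sec:loops}

\subsection{Conventions and definition}
Paths and homotopies are smooth, and contactomorphisms preserve the coorientation. Loops of contactomorphisms are paths from $\id$ to $\id$, possibly with a corner at the base point. We write $g^*\alpha=e^{\kappa_g}\alpha$, and we denote by $\contk(M)$ the group of contactomorphisms of $M$ commuting with $r_{2\pi/k}$.

The \emph{speed} of a path $(g_s)$ of contactomorphisms is the function
\[
h_s(x):=\alpha\big(\partial_sg_s(x)\big).
\]
If $(g'_s)$ is a second path, with speed $h'_s$, then the speed of $(g_sg'_s)$ at $x$ is
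\begin{equation}\label{eq:chain}
h_s(g'_s(x))+e^{\kappa_{g_s}(g'_s(x))}\,h'_s(x).
\end{equation}
In particular, conjugation by a fixed contactomorphism preserves positivity of the speed.

\begin{definition}
A loop $(g_s)_{s\in[0,1]}$ of contactomorphisms of $M$ is \emph{weakly positive} if
\begin{enumerate}
\item[(P1)] $h_0\geq0$ on $M$, and $h_0>0$ along some fibre of $p$;
\item[(P2)] $h_s(x)>0$ whenever $0<s\leq1$ and $g_s(x)=x$.
\end{enumerate}
\end{definition}

We will exploit these conditions through the following observation.

\begin{rem}\label{rem:compact}
Let $u\geq0$ and $v$ be continuous functions on a compact space, with $v>0$ on $\{u=0\}$. Then $Cu+v>0$ for all large $C$. Indeed, $u$ has a positive lower bound on the compact set $\{v\leq0\}$.
\end{rem}

\subsection{Reduction of the theorems}

\begin{prop}\label{prop:loop}
Assume \eqref{eq:gap} and $a_1\leq\sqrt2$. If $U_1$ can be squeezed into $U_2$, then $\contk(M)$ contains a weakly positive loop which is contractible in $\contk(M)$.
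\end{prop}

\begin{prop}\label{prop:lens}
For $k\geq2$, no contractible loop in $\contk(\sphere{2n+1})$ is weakly positive.
\end{prop}

\begin{prop}\label{prop:strong}
If $M$ is strongly orderable, no contractible loop in $\conto(M)$ is weakly positive.
\end{prop}

These are proved in the next three sections.

\begin{proof}[Proof of Theorems \ref{thm:lens} and \ref{thm:preq}]
When $W=\CP^n$, comparing volumes gives $(\pi a_1^2)^n\leq(2\pi)^n$, so $a_1\leq\sqrt2$ in both theorems. A squeezing would therefore produce the loop of Proposition \ref{prop:loop}. This contradicts Proposition \ref{prop:lens} in the first case and Proposition \ref{prop:strong} in the second.
\end{proof}

\section{Construction of the loop}\label{sec:construction}

For $H:W\to\R$, define $X_H$ by $\omega(X_H,\cdot)=-\ud H$ and let $(\psi_H^t)$ be its flow. In $\C^n$ this reads $X_H=i\nabla H$. Let $(\hpsi_H^t)$ be the flow of the vector field $Y$ on $M$ which projects to $X_H$ and satisfies $\alpha(Y)=H\circ p$. This flow preserves $\alpha$ by Cartan's formula. It commutes with $(r_t)$, covers $(\psi_H^t)$ and has speed $H\circ p$. On the fibre over a critical point $q$ of $H$ it equals $r_{tH(q)}$.

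\subsection{Two Hamiltonian functions}

\begin{lem}\label{lem:slow}
If $0<T<\pi a_1^2\leq2\pi$, there is a non-zero function $F\geq0$ on $W$, compactly supported in $\Psi_1(\B^{2n}(a_1))$, such that $r_{-Tw^2}\,\hpsi_F^w$ has no fixed point for any $w\in(0,1]$.
\end{lem}

\begin{proof}
Pick $T'\in(T,\pi a_1^2)$ and a smooth function $f$ on $[0,\infty)$ with $f(0)>T$, with $-1<f'<0$ on $[0,T')$, and with $f=0$ on $[T',\infty)$. Note that $f(0)<T'<2\pi$. Set $F(\Psi_1(z)):=f(\pi|z|^2)$ and extend by zero.

In the chart, $\psi_F^w$ multiplies $z$ by $\exp(2\pi iwf'(\pi|z|^2))$. Its fixed points in $W$ are therefore $\Psi_1(0)$ and the zeros of $F$, all of which are critical points of $F$. The map $r_{-Tw^2}\,\hpsi_F^w$ rotates the fibre over $\Psi_1(0)$ by $w(f(0)-Tw)\in(0,2\pi)$. It rotates the fibres over the zeros of $F$ by $-Tw^2\in(-2\pi,0)$. Hence it fixes no point.
\end{proof}

The planar case of the next lemma is known, see the lemma of Hind quoted in \cite[Lemma 6.4]{Arl}. We apply it disc by disc, in the spirit of McDuff's probes \cite{McD}.

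\begin{lem}\label{lem:displace}
For every compact set $X\subset\B^{2n}(a)$ there is a function $K$, compactly supported in $\B^{2n}(\sqrt2\,a)$, such that $0\leq K<\pi a^2$ and $\psi_K^1(X)\cap X=\emptyset$.
\end{lem}

\begin{proof}
Choose $\tau\in(0,1)$ with $X\subset\B^{2n}(\tau a)$, and a smooth closed disc $D\subset(0,\pi)\times(0,1)$ of area $\pi\tau^2$. The function $\pi(1-y)$ generates the translations $(x,y)\mapsto(x+\pi t,y)$, which displace $D$ in time $1$ within the rectangle $(0,2\pi)\times(0,1)$. Cut it off away from the trace of $D$. This gives a function $H$ with $0\leq H<\pi$ and $\psi_H^1(D)\cap D=\emptyset$, supported in the interior of a smooth closed disc $D'$ contained in the rectangle.

By Moser's argument, $(D',D)$ is symplectomorphic to the pair of concentric round discs with the same areas.\footnote{Identify the two pairs by an orientation-preserving diffeomorphism. The difference of the area forms integrates to zero over both discs, so it has a primitive whose pull-back to both boundary circles vanishes. Moser's vector field is then tangent to these circles.} We may thus regard $H$ as a function on $\C$, compactly supported in $\B^2(\sqrt2)$, such that $\psi_H^1$ displaces $\{|\zeta|\leq\tau\}$.

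For $(z_1,z')\in\C\times\C^{n-1}$ put
\[
K(z_1,z'):=\chi(|z'|^2)\,\rho^2H(z_1/\rho),\qquad\rho:=\sqrt{a^2-|z'|^2},
\]
where $\chi:[0,\infty)\to[0,1]$ is supported in $[0,a^2)$ and equals $1$ on $[0,\tau^2a^2]$. Then $0\leq K<\pi a^2$, and on the support of $K$ we have $|z_1|^2+|z'|^2<2\rho^2+|z'|^2\leq2a^2$. The flow of $K$ preserves $|z'|$, and where $|z'|\leq\tau a$ the quantity $z_1/\rho$ follows the flow of $H$. Points of $\B^{2n}(\tau a)$ satisfy $|z_1/\rho|\leq\tau$. Their images under $\psi_K^1$ therefore satisfy $|z_1/\rho|>\tau$, and so lie outside $\B^{2n}(\tau a)$.
\end{proof}

\subsection{From a squeezing to a loop}

\begin{proof}[Proof of Proposition \ref{prop:loop}]
Lift a contact isotopy from the identity to the squeezing map to a path $(\phi_u)_{u\in[0,1]}$ in $\contk(M)$ with $\phi_0=\id$, and put $\phi:=\phi_1$. Since $T$ is a multiple of $2\pi/k$, every $\phi_u$ commutes with $r_T$.

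Take $F$ from Lemma \ref{lem:slow} and let $S:=p^{-1}(\supp F)$. Then $X:=p(\phi(S))$ is a compact subset of $\Psi_2(\B^{2n}(a_2))$. Lemma \ref{lem:displace}, transported by $\Psi_2$, gives $K:W\to[0,T)$ with $\psi_K^1(X)\cap X=\emptyset$. For convenience we parametrize the loop by $[0,4]$.

\medskip\noindent
\textbf{Step 1: A positive path from $\id$ to $r_T$.}
Choose $c:[0,4]\to[0,1]$ which vanishes on $[0,1]$, is non-decreasing on $[1,2]$, equals $1$ on $[2,3]$, is non-increasing on $[3,4]$, and has $c(4)=0$. Since $\int_0^4\max(0,-c')=1$ and $\max K<T$, there is $b:[0,4]\to\R$ with
\[
b=0\text{ on }[0,1],\qquad b'>\max(0,-c')\max K\text{ on }(1,4],\qquad b(4)=T.
\]
The path $P_s:=r_{b(s)}\,\hpsi_K^{c(s)}$ equals $\id$ for $s\leq1$ and ends at $r_T$. Its speed $b'+c'\,K\circ p$ is positive for $s>1$. For $s\in[2,3]$ it covers $\psi_K^1$.

\medskip\noindent
\textbf{Step 2: A path from $\id$ to $r_{-T}$.}
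Choose $w:[0,4]\to[0,1]$ with $w(s)=s$ near $0$, $w>0$ on $(0,1]$, $w=1$ near $[1,2]$, and $w=0$ on $[3,4]$. Put
\[
A_s:=r_{-t(s)}\,\hpsi_F^{w(s)},\qquad
t(s):=\begin{cases}Tw(s)^2&\text{if }s\leq1,\\ T&\text{if }s\geq1.\end{cases}
\]
Each $A_s$ preserves $S$. The speed of this path is $F\circ p$ at $s=0$, and $w'(s)\,F\circ p$ for $s\geq1$.

\medskip\noindent
\textbf{Step 3: The loop and its contraction.}
Define
\begin{equation}\label{eq:loop}
g_s:=\phi^{-1}P_s\,\phi\,A_s,\qquad s\in[0,4].
\end{equation}
As $\phi_u$ commutes with $r_T$, the path $(\phi_u^{-1}P_s\,\phi_uA_s)_s$ is a loop in $\contk(M)$ for every $u$. So $(g_s)$ is a loop, and it is homotopic to $\big(r_{b(s)-t(s)}\,\hpsi_K^{c(s)}\,\hpsi_F^{w(s)}\big)$. The functions $b-t$, $c$ and $w$ vanish at $s=0$ and $s=4$. Scaling them to zero contracts this last loop in $\contk(M)$.

\medskip\noindent
\textbf{Step 4: Weak positivity.}
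For $s\leq1$ we have $g_s=A_s$. Hence (P1) holds, and $g_s$ has no fixed point for $0<s\leq1$ by Lemma \ref{lem:slow}.

Let $s>1$. By \eqref{eq:chain}, the speed of $(g_s)$ at $x$ is a positive number plus a multiple of $w'(s)F(p(x))$. It is therefore positive unless $s\in[2,3]$ and $x\in S$. In that case $A_s(x)\in S$, so
\[
p\big(\phi(g_s(x))\big)=p\big(P_s\,\phi\,A_s(x)\big)\in\psi_K^1(X),\qquad\text{whereas}\qquad p(\phi(x))\in X.
\]
Thus $g_s(x)\neq x$, which proves (P2).
\end{proof}

\section{Weakly positive loops for lens spaces}\label{sec:lens}

We use the Borsuk--Ulam theorem in the following classical form, see \cite{Dol}.

\begin{thm}\label{thm:BU}
Let $k\geq2$, and let $\Z_k$ act on Hermitian vector spaces by multiplication by $k$th roots of unity. There is no continuous equivariant map from the unit sphere of $\C^{d+1}$ to the unit sphere of $\C^d$.
\end{thm}

Let $V:=\C^{n+1}$, with its real scalar product $\langle\cdot,\cdot\rangle$. A contactomorphism $\sigma$ of $\sphere{2n+1}$ defines a homeomorphism of $V$ by
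\[
\bar\sigma(\rho x):=\rho\,e^{-\kappa_\sigma(x)/2}\sigma(x),\qquad\rho\geq0,\ x\in\sphere{2n+1}.
\]
On $V\setminus\{0\}$ it is a diffeomorphism preserving the form $\langle iz,\ud z\rangle=\rho^2\alpha$. The assignment $\sigma\mapsto\bar\sigma$ respects composition and $\Z_k$-equivariance. For a path $(\sigma_s)$ with speed $h_s$, we call
\[
H_s(z):=\langle i\bar\sigma_s(z),\partial_s\bar\sigma_s(z)\rangle=|\bar\sigma_s(z)|^2\,h_s(z/|z|),\qquad H_s(0):=0,
\]
its \emph{homogeneous speed}. Because $\langle iz,\ud z\rangle$ is preserved, the homogeneous speed of a product $(\sigma_s\sigma'_s)$ is $H_s\circ\bar\sigma'_s+H'_s$.

\begin{proof}[Proof of Proposition \ref{prop:lens}]
Suppose that $(g_s)$ is weakly positive, with speed $h_s$. Let $(g_{s,u})$ be a homotopy of loops in $\contk(\sphere{2n+1})$ with $g_{s,0}=\id$ and $g_{s,1}=g_s$. For a large \emph{odd} integer $N$, put $\sigma_{l,s}:=g_{s,l/N}\,g_{s,(l-1)/N}^{-1}$ for $l=1,\dots,N$. Then
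\[
g_s=\sigma_{N,s}\cdots\sigma_{1,s},\qquad\sigma_{l,0}=\sigma_{l,1}=\id,
\]
and all the $\sigma_{l,s}$ are so $C^2$-close to the identity that $\bar\sigma_{l,s}-\id$ is $\frac12$-Lipschitz on $V$. Let $H_{l,s}$ be the homogeneous speed of $(\sigma_{l,s})_s$.

\medskip\noindent
\textbf{Step 1: Generating functions of the factors.}
Fix $l$ and write $Z:=\bar\sigma_{l,s}(z)$. By the contraction principle and the inverse function theorem, $z\mapsto z+Z$ is a bi-Lipschitz homeomorphism of $V$ and a diffeomorphism of $V\setminus\{0\}$. We can thus define $f_{l,s}:V\to\R$ by
\[
f_{l,s}(z+Z):=\langle iz,Z\rangle.
\]
This function is $\Z_k$-invariant and vanishes for $s=0,1$. It is positively $2$-homogeneous and smooth on $[0,1]\times(V\setminus\{0\})$, hence $C^1$ on $[0,1]\times V$. As forms in the variables $(s,z)$,
\[
\ud\langle iz,Z\rangle-\langle i(z-Z),\ud(z+Z)\rangle=\langle iZ,\ud Z\rangle-\langle iz,\ud z\rangle=H_{l,s}(z)\,\ud s.
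\]
In other words,
\begin{equation}\label{eq:HJ}
(\nabla f_{l,s})(z+Z)=i(z-Z),\qquad(\partial_sf_{l,s})(z+Z)=H_{l,s}(z).
\end{equation}
In particular $\nabla f_{l,s}$ is Lipschitz, uniformly in $s$.

\medskip\noindent
\textbf{Step 2: A generating function of the loop.}
With indices modulo $N$, define a $\Z_k$-invariant, positively $2$-homogeneous function on $V^N$ by
\[
G_s(v):=Q(v)+\sum_{l=1}^Nf_{l,s}(v_l+v_{l+1}),\qquad Q(v):=-\sum_{l=1}^N\langle iv_l,v_{l+1}\rangle.
\]
Given $s$ and $v$, write $v_l+v_{l+1}=z_l+Z_l$ with $Z_l=\bar\sigma_{l,s}(z_l)$. Then $v_{l+1}-v_{l-1}=z_l+Z_l-z_{l-1}-Z_{l-1}$, and \eqref{eq:HJ} gives
\[
\nabla_{v_l}G_s=i(v_{l+1}-v_{l-1})+i(z_l-Z_l)+i(z_{l-1}-Z_{l-1})=2i(z_l-Z_{l-1}).
\]
Let $v\neq0$ be a critical point of $G_s$. Then $z_{l+1}=\bar\sigma_{l,s}(z_l)$ for all $l$, so $\bar g_s(z_1)=z_1$. Moreover $z_1\neq0$: otherwise $v_{l+1}=-v_l$ for all $l$, which forces $v=0$ because $N$ is odd. Hence $x:=z_1/|z_1|$ is a fixed point of $g_s$. By \eqref{eq:HJ} and the product rule for homogeneous speeds,
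\begin{equation}\label{eq:crit}
\partial_sG_s(v)=\sum_{l=1}^NH_{l,s}(z_l)=|z_1|^2\,h_s(x).
\end{equation}
By (P2), this is positive if $s>0$.

\medskip\noindent
\textbf{Step 3: The two ends of the loop.}
We have $G_0=G_1=Q$, and $\nabla Q$ is the complex linear self-adjoint operator $v\mapsto(i(v_{l+1}-v_{l-1}))_l$. Decompose $V^N=E^+\oplus E^0\oplus E^-$ according to the sign of its eigenvalues. These are complex subspaces, and $E^0=\{(z,\dots,z)\mid z\in V\}$ since $N$ is odd. For $s=0,1$, the vector $(z,\dots,z)$ is a critical point of $G_s$ with $z_1=z$.

By (P1) and \eqref{eq:crit}, there is a complex line $\ell\subset E^0$ such that $\partial_sG_s|_{s=0}>0$ on $\ell\setminus\{0\}$. By Step 2, $\partial_sG_s|_{s=1}>0$ on $E^0\setminus\{0\}$. As $\eps\to0^+$ we have, uniformly on the unit sphere of $V^N$,
\[
\frac{G_\eps}{\eps}=\frac Q\eps+\partial_sG_s|_{s=0}+o(1),\qquad
-\frac{G_{1-\eps}}{\eps}=-\frac Q\eps+\partial_sG_s|_{s=1}+o(1).
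\]
Apply Remark \ref{rem:compact} with $u=Q$ on the unit sphere $\Sigma$ of $E^+\oplus\ell$, and with $u=-Q$ on the unit sphere of $E^0\oplus E^-$. We obtain $\eps\in(0,\frac12)$ such that
\begin{equation}\label{eq:ends}
G_\eps>0\ \text{ on }\Sigma,\qquad G_{1-\eps}\leq0\ \text{ on }E^0\oplus E^-.
\end{equation}

\medskip\noindent
\textbf{Step 4: Conclusion.}
By Step 2 and Remark \ref{rem:compact}, there is $C>0$ such that
\[
\partial_sG_s+C|\nabla G_s|^2\geq0\qquad\text{for all }s\in[\eps,1-\eps]
\]
on the unit sphere of $V^N$, hence on all of $V^N$ by homogeneity. This says that $G_s(v(s))$ is non-decreasing along the solutions of $\dot v=C\nabla G_s(v)$. This vector field is equivariant and globally Lipschitz. Its flow from time $\eps$ to time $1-\eps$ is thus a continuous equivariant map $\Theta:V^N\to V^N$ with $G_{1-\eps}\circ\Theta\geq G_\eps$.

By \eqref{eq:ends}, $\Theta(\Sigma)$ does not meet $E^0\oplus E^-$. Projecting to $E^+$ and normalizing, we get an equivariant map from the unit sphere of $E^+\oplus\ell$ to that of $E^+$. This contradicts Theorem \ref{thm:BU}.
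\end{proof}

\begin{rem}
A positive contractible loop in $\conto(L_k^{2n+1})$ lifts to a weakly positive contractible loop in $\contk(\sphere{2n+1})$. So the argument above also reproves that lens spaces are orderable (see \cite{GKPS} and the references there).
\end{rem}

\section{Weakly positive loops for strongly orderable prequantizations}\label{sec:strong}

Let $\uLeg$ be the universal cover of the Legendrian isotopy class of $\Delta$, with base point still denoted by $\Delta$. Write $\Lambda\prec\Lambda'$ if some path in $\uLeg$ from $\Lambda$ to $\Lambda'$ projects to a positive Legendrian isotopy, that is, one on whose velocity $\beta$ is positive.

A corner between two positive isotopies can be rounded. Indeed, in a Weinstein neighbourhood of the Legendrian at the corner, the concatenation is a family of $1$-jets $j^1u_s$ with $u_0=0$ and $\partial_su_s>0$ on both sides of $s=0$. One smooths $u_s$ near $s=0$ keeping these two properties. Hence $\prec$ is transitive, and strong orderability implies $\Delta\not\prec\Delta$.

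A pair $(\gamma,g)$ of contactomorphisms of $M$ acts on $M\times M\times\R$ by
\[
(x_1,x_2,\theta)\mapsto\big(\gamma(x_1),\,g(x_2),\,\theta+\kappa_g(x_2)-\kappa_\gamma(x_1)\big).
\]
This map multiplies $\beta$ by $e^{\kappa_g(x_2)}$, and it preserves $\Delta$ when $\gamma=g$. Let $\mathcal G$ be the universal cover of $\conto(M)$. Then $\mathcal G\times\mathcal G$ acts on $\uLeg$ preserving $\prec$, and the diagonal subgroup fixes $\Delta$. We abbreviate $(1,g)\Lambda$ to $g\Lambda$. If a path $(g_s)$ has speed $h_s$, then the isotopy $(g_s\Delta)$ is parametrized by $\iota_s(x):=(x,g_s(x),\kappa_{g_s}(x))$, and
\begin{equation}\label{eq:graph}
\beta(\partial_s\iota_s(x))=h_s(x).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:strong}]
Suppose that $(g_s)$ is weakly positive and contractible. We regard it as a loop in $\mathcal G$ based at the identity, and we put
\[
\mathcal N:=\{g\in\mathcal G\mid g\Delta\prec\Delta\}.
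\]

\noindent
\textbf{Step 1: $\mathcal N$ is closed under products and conjugation.}
For $g,g'\in\mathcal N$ and $\gamma\in\mathcal G$ we have
\[
gg'\Delta\prec g\Delta\prec\Delta,\qquad\gamma g\gamma^{-1}\Delta=(\gamma,\gamma)\,g\Delta\prec(\gamma,\gamma)\Delta=\Delta.
\]

\noindent
\textbf{Step 2: $g_\eps\in\mathcal N$ for every $\eps\in(0,1)$.}
Choose a compactly supported function $\chi\geq0$ on $M\times M\times\R$ which vanishes on $\Delta$ and is positive on $\bigcup_s\iota_s(M)\setminus\Delta$. Let $(q_t)$ be the flow of the contact vector field $Y$ with $\beta(Y)=\chi$. It fixes $\Delta$ pointwise, because $\chi$ and $\ud\chi$ vanish there. For any $C>0$, the path
\[
s\mapsto q_{C(s-\eps)}(g_s\Delta),\qquad s\in[\eps,1],
\]
therefore joins $g_\eps\Delta$ to $\Delta$ in $\uLeg$. Its velocity is the image of $CY+\partial_s\iota_s$ under the differential of $q_{C(s-\eps)}$. By \eqref{eq:graph}, the value of $\beta$ on this velocity has the sign of
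\[
C\chi(\iota_s(x))+h_s(x).
\]
If $\chi(\iota_s(x))=0$, then $g_s(x)=x$, so $h_s(x)>0$ by (P2). By Remark \ref{rem:compact} applied on $[\eps,1]\times M$, the path is positive for large $C$.

\medskip\noindent
\textbf{Step 3: Conclusion.}
The group $\conto(M)$ acts transitively on the compact connected manifold $M$. So there are $\gamma_1,\dots,\gamma_m\in\mathcal G$ such that the images of the non-empty open set $\{h_0>0\}$ under the $\gamma_l$ cover $M$. Consider the path
\[
\Gamma_s:=(\gamma_1g_s\gamma_1^{-1})\cdots(\gamma_mg_s\gamma_m^{-1}).
\]
By \eqref{eq:chain}, its speed at $s=0$ is $\sum_l(e^{\kappa_{\gamma_l}}h_0)\circ\gamma_l^{-1}$, which is positive everywhere by (P1). Hence $\Delta\prec\Gamma_\eps\Delta$ for small $\eps>0$, by \eqref{eq:graph}. On the other hand $\Gamma_\eps\in\mathcal N$ by Steps 1 and 2. Thus $\Delta\prec\Delta$, contradicting strong orderability.
\end{proof}

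\end{document}
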